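# On six-cycles and admissible cycles in Artin complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\Delta$ be the Artin complex of an arbitrary Artin group, and suppose that its Dynkin diagram has a separating edge $\overline{th}$ labeled 4 or 6. We prove a Helly property: if vertices of $\Delta$ whose types lie on the side of $t$ have, two at a time, a common neighbor of type $\hat h$, then they all have one. Hence the corresponding 6-cycles have quasi-centers, whatever the rank and the rest of the diagram.

We also disprove Huang's conjecture that admissible cycles in spherical Artin complexes can be filled as efficiently as their counterparts in Coxeter complexes. Moreover, no irreducible spherical Artin complex of rank at least three satisfies a combinatorial isoperimetric inequality.

## 1. Introduction

### 1.1 Background and motivation

Let $A_S$ be an Artin group with finite generating set $S$, Dynkin diagram $\Lambda$ and Coxeter group $W_S$. For $R\subset S$, let $A_R$ be the subgroup generated by $R$, and put $\hat s=S\setminus\{s\}$. The *Artin complex* $\Delta_S$ has a vertex of *type* $\hat s$ for each coset $gA_{\hat s}$. Vertices span a simplex when their cosets share an element. The same construction in $W_S$ gives the Coxeter complex $\mathsf C_S$.

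Much of the known non-positive curvature of Artin groups comes from filling short cycles in $\Delta_S$. A *center* of a cycle is a vertex adjacent to all of its vertices. A *quasi-center* of a 6-cycle is a vertex adjacent to three alternate vertices.

Charney found such fillings in type $A_3$ [Cha], and Haettel found them in type $B_n$ [Ha1]. Huang treated certain 6-cycles in type $D_n$ [Hu2] and in other spherical types [Hu3]. Hoda and Huang developed these methods for Artin groups whose irreducible spherical parabolic subgroups have type $A$, $B$ or $I_2$ [HH]. Beyond that class, conditions on 4-cycles and 6-cycles appear as hypotheses in the reduction theorems of [Hu4, HH, Sh].

The $K(\pi,1)$-conjecture, which motivated this work, has recently been proved by another method [O1]. That theorem does not assert anything about short cycles. As noted in [Sh], the cycle conditions keep their interest, because they produce non-positively curved complexes on which Artin groups act.

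We address two questions raised by [Hu2]. Do quasi-centers exist in Artin complexes of arbitrary type and rank? And does the Coxeter complex predict how longer cycles are filled?

### 1.2 Main results

An edge $\overline{th}$ of $\Lambda$ is *separating* if $S=T\sqcup H$ with $t\in T$ and $h\in H$, and no other edge joins $T$ to $H$. We say that the type $\hat s$ *lies in* $T$ if $s\in T$.

**Theorem 1.1.** *Let $A_S$ be any Artin group, and let $\overline{th}$ be a separating edge labeled $4$ or $6$. Let $X$ be a set of vertices of $\Delta_S$ whose types lie in $T$. If every two members of $X$ have a common neighbor of type $\hat h$, then some vertex of type $\hat h$ is adjacent to all members of $X$.*

*In particular, every 6-cycle whose vertices alternate between type $\hat h$ and types in $T$ has a quasi-center of type $\hat h$.*

Nothing is assumed about $T$ or $H$. The theorem therefore covers Artin groups with parabolic subgroups of types $D$, $E$, $F$ and $H$, and all linear diagrams that extend $F_4$.

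Suppose that $\Lambda$ is a tree and that $s_1,\dots,s_n$ is an embedded path in it. Let $V$ be the set of vertices of $\Delta_S$ with types in this path. Write $x<y$ if $x$ and $y$ are adjacent and the type of $x$ comes first. This is a partial order [Hu1].

The poset $V$ is *bowtie free* if, whenever $x_1,x_2<y_1,y_2$, there is $z$ with $x_i\le z\le y_j$ for all $i,j$. It is *upward flag* if any three elements with pairwise upper bounds have a common upper bound. The *thickening* of $V$ is the graph that joins two elements when they have both a common lower bound and a common upper bound.

**Corollary 1.2.** *If the last edge of the path is labeled $4$ or $6$, then $V$ is bowtie free and upward flag. If moreover $n\ge3$ and the first edge is labeled $4$ or $6$, then the thickening of $V$ is a Helly graph.*

We turn to the second question. A *filling* of an $n$-cycle $\omega$ is a simplicial map from a triangulated disk that takes the boundary, an $n$-gon, to $\omega$. The *area* of $\omega$ is the least number of triangles in a filling.

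For spherical $S$, a *companion* of a cycle in $\Delta_S$ is a cycle in $\mathsf C_S$ with the same sequence of types. In [Hu2, §1.4] a cycle is called *admissible* if each of its companions lies in an open halfspace bounded by a wall. It is conjectured there that every admissible cycle has a companion whose minimal filling is at least as complicated as its own.

**Theorem 1.3.** *This conjecture is false.*

1. *In types $A_n$ $(n\ge14)$, $B_n$ and $D_n$ $(n\ge15)$, there is an embedded admissible 14-cycle of area at least $16$ whose companions all have area at most $14$.*
2. *In type $A_n$ $(n\ge5)$, there are embedded 8-cycles with a fixed sequence of types and arbitrarily large area. Each companion has area at most $8$, lies in an open hemisphere, and lies in a closed halfspace bounded by a wall.*

Part (1) uses the definition of admissibility as written. The examples in [Hu2] suggest that closed halfspaces or open hemispheres may be intended. Part (2) shows that under those readings there is no bound on the area at all. The same phenomenon occurs in every irreducible spherical type of rank at least three.

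**Theorem 1.4.** *If $A_S$ is irreducible and spherical with $|S|\ge3$, then $\Delta_S$ contains cycles of a fixed length and arbitrarily large area.*

Theorem 1.1 falls short of a full answer to the first question. We do not treat other labels, such as 5, or the analogue at a branch vertex. Its proof relies on the preprints [O1, O2], through the statements in Section 2.2. Theorems 1.3 and 1.4 are independent of these preprints.

### 1.3 Discussion of proofs

Haettel's proof in type $B_n$ embeds the Artin complex in that of type $A_{2n-1}$ and takes joins in a lattice of curves [Ha1]. We follow this plan. Unfolding the edge $\overline{th}$ replaces $T$ by two or three copies of itself. The hypothesis on $X$ then implies that different copies of $X$ are completely adjacent to each other.

In general there are no curves and no Garside structure, so two steps need new arguments.

- To form joins, we encode each vertex as an element of a larger Artin group. The parabolic intersection theorem then gives an analogue of Tits' intersection property for shadows in buildings [Ti].
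- To return to the original group, we need symmetric cosets to contain symmetric elements. We obtain this from Smith theory and asphericity.

For Theorem 1.3(1) we glue a cycle with no common upper bound to a cycle with no common lower bound. For the unbounded examples we join two vertices by a path and twist the path while keeping its ends fixed. The amount of twisting is measured with the Godelle–Paris retraction, which is also a tool in [Hu2]. Webb found short loops of large area in arc complexes [We], and our examples are in the same spirit.

### 1.4 Structure of the article

Section 2 recalls background. Section 3 studies shadows and Section 4 studies unfolding. Section 5 proves Theorem 1.1 and Corollary 1.2. Section 6 proves Theorems 1.3 and 1.4, and Section 7 records what remains open here.

## 2. Preliminary

### 2.1 Artin complexes and Coxeter complexes

By [vdL], $A_R$ is the Artin group on $R$, and $A_R\cap A_{R'}=A_{R\cap R'}$. We write $\partial R$ for the set of generators outside $R$ that are joined to $R$ in $\Lambda$.

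Two vertices are *incident* if their cosets meet, that is, if they are equal or adjacent. Incident vertices of the same type are equal. The complex $\Delta_S$ is flag [GP, Proposition 4.5]. So the intersection of a set of pairwise incident vertices is a coset of a standard parabolic subgroup.

The map $A_S\to W_S$, $g\mapsto\bar g$, induces a type-preserving simplicial map $\pi:\Delta_S\to\mathsf C_S$. The positive lift $\iota:W_S\to A_S$, defined by reduced words, induces a simplicial section of $\pi$.

We identify the vertex $wW_{\hat s}$ with the point $w\omega_s$ of the Tits cone, where the $\omega_s$ are dual to the simple roots $\alpha_s$. Thus $\beta(\omega_s)$ is the coefficient of $\alpha_s$ in the root $\beta$. A root *separates* two vertices if it is positive on one and negative on the other. Incident vertices lie in a common closed chamber, so no root separates them.

Distinct vertices of the same type $\hat b$ are always separated. Indeed, we may take them to be $\omega_b$ and $w\omega_b$, with $w\neq1$ shortest in $W_{\hat b}wW_{\hat b}$. Then $w^{-1}\alpha_b$ is a negative root, and by minimality it involves $\alpha_b$. So $\alpha_b$ separates them.

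### 2.2 Results on general Artin groups

The universal cover of the Salvetti complex is a finite-dimensional regular cell complex. Its cells are the pairs $(g,R)$ with $g\in A_S$ and $W_R$ finite. The faces of $(g,R)$ are the cells $(g\,\iota(w),R')$, where $R'\subset R$ and $w\in W_R$ is shortest in $wW_{R'}$.

**Theorem 2.1** ([O1, Theorem 1.1]). *This complex is contractible for every Artin group.*

**Theorem 2.2** ([O2, Theorem 1.1 and Corollary 1.2]). *In every Artin group, the intersection of any family of parabolic subgroups is parabolic.*

We also use the categorical action of [O2], which is a framed form of the action of Heng and Licata.

For each edge $e$ with finite label $m\ge4$, let $\mathscr C_e$ be the Temperley–Lieb–Jones category. Its simple objects are $F_0,\dots,F_{m-2}$, and $F_1\otimes F_a=F_{a-1}\oplus F_{a+1}$, with out-of-range terms omitted. Let $\mathscr C$ be the tensor product of these categories.

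Fix $R\subset S$, and adjoin a vertex $f$ joined to each element of $S\setminus R$ by an edge labeled 3. The construction has one more auxiliary vertex, which does not act and plays no role here. It produces a graded algebra whose quiver has vertices $(i,L)$, with $L$ simple in $\mathscr C$, and whose projectives are $P_{i,L}$. The number of arrows from $(i,L)$ to $(j,L')$ is:

- zero, if $i$ and $j$ are not joined;
- $\delta_{LL'}$ for label 3, and $2\delta_{LL'}$ for label $\infty$;
- the multiplicity of $L$ in $F_1\otimes L'$, with $F_1\in\mathscr C_e$, if $e=\overline{ij}$ has finite label at least 4.

Each $\alpha=(i,L)$ with $i\in S$ gives an invertible twist $B_\alpha$ of the homotopy category of graded projectives.

**Theorem 2.3** ([O2, §1.2 and §2]).

1. *Let $\alpha\neq\beta$. If there is no arrow between them, then $B_\alpha$ fixes $P_\beta$ and commutes with $B_\beta$. If there is one arrow in each direction, then $B_\alpha$ and $B_\beta$ satisfy the braid relation.*
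2. *The assignment $i\mapsto\prod_LB_{(i,L)}$ defines an action $g\mapsto B_g$ of $A_S$. It commutes with the functors $-\otimes L$, which take $P_{f,\mathbf 1}$ to $P_{f,L}$.*
3. *If $B_gP_{f,L}\simeq P_{f,L}$ for all $L$, then $g\in A_R$.*

## 3. Shadows

In this section $A_S$ is arbitrary.

**Definition 3.1.** For $g\in A_S$ and $R,U\subset S$, the *shadow* $\operatorname{Sh}(g,R,U)$ is the set of vertices with types in $U$ that meet $gA_R$:
$$\operatorname{Sh}(g,R,U)=\{gaA_{\hat u}: a\in A_R,\ u\in U\}.$$
The pair $(R,U)$ is *essential* if every component of $R$ meets $U$. For a set $X$ of vertices, $X^\perp$ is the set of vertices incident to every member of $X$.

Deleting the components of $R$ that miss $U$ does not change the shadow. So every shadow is given by an essential pair.

**Proposition 3.2.** *Any intersection of shadows is a shadow.*

*Proof.* Enlarge $S$ by one generator $s^*$ for each $s\in S$. Let $s^*$ have label $\infty$ with $s$ and commute with all other generators. Call the resulting Artin group $A^*$.

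Let $M$ be the free abelian group on the vertices of $\Delta_S$. The assignment $s\mapsto(0,s)$, $s^*\mapsto(A_{\hat s},1)$ respects the relations, so it defines a homomorphism $A^*\to M\rtimes A_S$. Let $r:A^*\to A_S$ be its second component and put $N=\ker r$. The first component restricts to a homomorphism $\theta:N\to M$ with $\theta(\gamma k\gamma^{-1})=r(\gamma)\theta(k)$.

Consider a parabolic subgroup $Q=\gamma A^*_{R\cup U^*}\gamma^{-1}$. The group $A^*_{R\cup U^*}\cap N$ is generated by the conjugates $au^*a^{-1}$ with $a\in A_R$ and $u\in U$. Hence
$$\theta(Q\cap N)\ \text{ is spanned by }\ \operatorname{Sh}(r(\gamma),R,U).\tag{3.1}$$

For a vertex $x=gA_{\hat s}$, put $\tau_x=gs^*g^{-1}$. This depends only on $x$, and $\theta(\tau_x)=x$.

Given shadows $F_j=\operatorname{Sh}(g_j,R_j,U_j)$, let $Q_j=g_jA^*_{R_j\cup U_j^*}g_j^{-1}$. By Theorem 2.2, $Q=\bigcap Q_j$ is parabolic. Let $F$ be the shadow that (3.1) assigns to it.

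Since $Q\subset Q_j$, we have $F\subset F_j$ for all $j$. Conversely, if $x$ lies in every $F_j$, then $\tau_x\in Q\cap N$, and so $x\in F$. ∎

For a vertex $y=gA_{\hat s}$ we have $\{y\}^\perp=\operatorname{Sh}(g,\hat s,S)$. This has two consequences.

- For every set $X$ of vertices, $X^\perp$ is a shadow.
- There is a smallest shadow $F$ containing $X$. It has the same types as $X$, and $F^\perp=X^\perp$.

To control the types that occur in $F^\perp$, we pass to the Coxeter complex.

**Lemma 3.3.** *Let $(R,U)$ be essential. Let $y$ be a vertex of $\mathsf C_S$, of type $\hat b$, that is incident to $w\omega_u$ for all $w\in W_R$ and $u\in U$. Then $b\notin R$. If $b\in\partial R$, then $y=\omega_b$.*

*Proof.* We start with an observation. Let $C$ be a component of $R$, let $u\in C\cap U$, and let $\beta$ be a positive root whose support meets $C\cup\partial C$. Then $(w\beta)(\omega_u)>0$ for some $w\in W_C$.

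To see this, take a shortest path from the support of $\beta$ to $u$ whose vertices after the first lie in $C$. Reflecting in its second vertex adds that vertex to the support with a positive coefficient. Now induct on the length of the path.

Apply the observation to a simple root $\alpha_c$ with $c\in R$. This root is positive on some $w^{-1}\omega_u$, and hence negative on $cw^{-1}\omega_u$. Both vertices are incident to $y$, so $\alpha_c(y)=0$. Thus $W_R$ fixes $y$.

Suppose $b\in R\cup\partial R$ and $y\ne\omega_b$. Choose a root $\beta$ with $\beta(\omega_b)>0>\beta(y)$. It is a positive root with $b$ in its support. The observation gives $w\in W_R$ and $u\in U$ with $(w\beta)(\omega_u)>0$. But $(w\beta)(y)=\beta(y)<0$, so $w\beta$ separates two incident vertices. This contradiction shows that $y=\omega_b$.

Finally, $b$ does not fix $\omega_b$, so $b\notin R$. ∎

**Proposition 3.4.** *Let $F=\operatorname{Sh}(g,R,U)$ with $(R,U)$ essential, and put $B=\partial R\cup(U\setminus R)$.*

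1. *No vertex of $F^\perp$ has its type in $R$.*
2. *For $b\in B$, the vertex $z_b=gA_{\hat b}$ is incident to every vertex of $F$ and to every vertex of $F^\perp$.*

*Proof.* We may assume $g=1$. Assertion (1) follows by applying $\pi$ and Lemma 3.3.

For (2), note that $z_b\supset A_R$, so $z_b\in F^\perp$. If $b\in U\setminus R$, then $z_b\in F$ and we are done.

Let $b\in\partial R$, and write $F^\perp=\operatorname{Sh}(g',R',U')$. Then $b\in U'$. If $b\in R'$, then $g'A_{\hat b}$ and $g'bA_{\hat b}$ both lie in $F^\perp$ and have different images in $\mathsf C_S$. This contradicts Lemma 3.3, so $b\notin R'$.

The only vertex of type $\hat b$ in $F^\perp$ is therefore $g'A_{\hat b}$, and this vertex must be $z_b$. It contains $g'A_{R'}$, so it meets every vertex of $F^\perp$. ∎

## 4. Unfolding a separating edge

Let $e=\overline{th}$ be a separating edge with label $2p$, where $p\in\{2,3\}$.

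Let $\widetilde\Lambda$ consist of $H$ and $p$ copies $T^j$ of $T$, for $j\in\mathbb Z/p$, with each $t^j$ joined to $h$ by an edge labeled 3. Write $\widetilde S$ for its vertex set and $\widetilde A$ for its Artin group. Let $\sigma$ be the automorphism that shifts $j$ by one and fixes $H$. The $\sigma$-invariant subsets of $\widetilde S$ are the preimages $\widetilde R$ of subsets $R\subset S$.

In an irreducible spherical Artin group with Coxeter number $m$, the two products of generators coming from the bipartition of the diagram satisfy the Artin relation of length $m$; see [Cr]. Applying this in type $A_3$ or $D_4$ gives a homomorphism
$$\varphi:A_S\to\widetilde A,\qquad s\mapsto\prod_js^j\ \ (s\in T),\qquad s\mapsto s\ \ (s\in H).$$
Its image is fixed by $\sigma$. Such maps were studied by Crisp [Cr].

**Lemma 4.1.** *The map $\varphi$ is injective.*

*Proof.* Let $m=2p$. Form a diagram $\Lambda^\sharp$ with a copy $T_a$ of $T$ for each even $a$ and a copy $H_a$ of $H$ for each odd $a$, where $0\le a\le m-2$. Join $t_a$ to $h_{a\pm1}$ by edges labeled 3. Sending each generator to the product of its copies defines a homomorphism $\psi:A_S\to A_{\Lambda^\sharp}$. We first show that $\psi$ is injective.

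Fix $s\in T$ and use Theorem 2.3 with $R=\hat s$. Write the simple objects of $\mathscr C$ as $F_a\boxtimes L'$ with $F_a\in\mathscr C_e$, and put
$$B_{i,a}=\prod_{L'}B_{(i,F_a\boxtimes L')}.$$
Call $(i,a)$ *even* if $i\in T$ and $a$ is even, or if $i\in H$ and $a$ is odd. Call it *odd* otherwise.

Arrows over $e$ change $a$ by one, and arrows over other edges preserve $a$. So no arrow joins an even pair to an odd pair, and even twists commute with odd twists. The only arrow from $(f,\mathbf 1)$ to a vertex over $S$ ends at $(s,\mathbf 1)$, which is even. So the odd twists fix $P_{f,\mathbf 1}$.

The even twists $B_{i,a}$ satisfy the relations of $\Lambda^\sharp$. Over $e$, the arrows between $(t,a)$ and $(h,a\pm1)$ form a matching, which gives the braid relation. Over another edge with finite label $m'$, the arrows with a fixed value of $a$ form disjoint paths of type $A_{m'-1}$, which gives the relation of length $m'$. Pairs with no arrows between them commute.

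It follows that $B_gP_{f,\mathbf 1}$ depends only on $\psi(g)$. If $\psi(g)=1$, then $B_g$ fixes $P_{f,\mathbf 1}$. It then fixes every $P_{f,L}$ by Theorem 2.3(2), and $g\in A_{\hat s}$ by Theorem 2.3(3).

This holds for all $s\in T$, so $g\in A_H$. On $A_H$ the map $\psi$ is a diagonal embedding. Hence $g=1$, and $\psi$ is injective.

For $m=4$ we have $\varphi=\psi$, so the lemma holds for label 4.

For $m=6$, let $\Lambda'$ consist of $H$, a copy $T$ attached to $h$ with label 3, and a copy $T'$ attached to $h$ with label 4. The Coxeter number of $B_3$ is 6. So $s\mapsto ss'$ on $T$ and the identity on $H$ define a homomorphism $\kappa:A_S\to A_{\Lambda'}$.

The edge $\overline{t'h}$ of $\Lambda'$ can be unfolded in two ways. Doubling $T\cup H$ and composing with $\kappa$ gives $\psi$, so $\kappa$ is injective. Doubling $T'$ and composing with $\kappa$ gives $\varphi$. Both factors of this last composition are now known to be injective. ∎

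**Proposition 4.2.** *Let $R\subset S$.*

1. *Every $\sigma$-invariant coset of $\widetilde A_{\widetilde R}$ contains an element of $\varphi(A_S)$.*
2. *$\varphi^{-1}(\widetilde A_{\widetilde R})=A_R$.*

*Proof.* Let $Z$ be a $\sigma$-invariant coset of $\widetilde A_{\widetilde R}$. The cells $(g,R')$ with $g\in Z$ and $R'\subset\widetilde R$ form a copy of the universal cover of the Salvetti complex of $\widetilde A_{\widetilde R}$. This copy is contractible by Theorem 2.1.

The automorphism $\sigma$ acts simplicially on its barycentric subdivision, and $\sigma^p=1$. By Smith's theorem [Br, VII.10], the fixed set is acyclic modulo $p$. In particular it is nonempty and connected. The fixed set is the order complex of the poset of cells $(g,R')$ with $\sigma g=g$ and $\sigma R'=R'$. So $Z$ contains an element fixed by $\sigma$.

Now take $Z=\widetilde A_{\widetilde R}$. If one fixed cell is a face of another, their first coordinates differ by $\iota(w)$ for some $\sigma$-fixed $w\in W_{\widetilde R}$.

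The descent set of such a $w$ is $\sigma$-invariant, and each $\sigma$-orbit in $\widetilde S$ consists of commuting generators. If $w\neq 1$, we can therefore split off the product of an orbit, with lengths adding. By induction on length, $\iota(w)\in\varphi(A_R)$.

Since the fixed set is connected, the fixed subgroup of $\widetilde A_{\widetilde R}$ is $\varphi(A_R)$. The case $R=S$ completes the proof of (1). Assertion (2) follows from Lemma 4.1. ∎

## 5. Six-cycles across a separating edge

**Proof of Theorem 1.1.** We may assume that $X$ is nonempty. For $x=gA_{\hat s}\in X$, let $x^j$ be the vertex of $\Delta_{\widetilde S}$ of type $\widehat{s^j}$ that contains $\varphi(g)$. It depends only on $x$, and $\sigma x^j=x^{j+1}$. Put $X^j=\{x^j:x\in X\}$.

*Step 1: $X^j\subset(X^0)^\perp$ for $j\ne0$.*

Let $x,y\in X$ have the common neighbor $gA_{\hat h}$. Since $A_{\hat h}=A_T\times A_{H\setminus\{h\}}$, there are $a,b\in A_T$ with $ga\in x$ and $gb\in y$. Write $a^0$ and $b^j$ for the copies of $a$ and $b$ in $\widetilde A_{T^0}$ and $\widetilde A_{T^j}$. Different copies of $T$ commute, so $\varphi(g)a^0b^j$ lies in both $x^0$ and $y^j$.

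*Step 2: the smallest shadow containing $X^0$ does not reach $h$.*

Let $F=\operatorname{Sh}(g,R,U)$ be this shadow, with $(R,U)$ essential. Then $U\subset T^0$. Let $B$ and $z_b$ be as in Proposition 3.4.

For $j\neq0$, the set $F^\perp=(X^0)^\perp$ is a shadow containing $X^j$. Hence it contains $\sigma^jF$. Each $z_b$ is incident to all of $F^\perp$, and so to all of $\sigma^{-j}F$. In other words,
$$\sigma^jz_b\in F^\perp\qquad(b\in B,\ j\ne0).\tag{5.1}$$

Suppose $h\in R$. Let $C$ be the component of $R$ containing $h$, and choose $u\in C\cap U$. The set $X^1\subset F^\perp$ has a vertex of type $\widehat{\sigma u}$, so $\sigma u\notin R$ by Proposition 3.4(1).

The connected set $\sigma C$ thus contains both $h\in R$ and $\sigma u\notin R$. It therefore contains some $b\in\partial R$. By (5.1), $\sigma^{-1}z_b$ lies in $F^\perp$, and its type lies in $C\subset R$. This contradicts Proposition 3.4(1). So $h\notin R$.

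*Step 3: a symmetric common neighbor.*

The vertices $z_b$ all contain $g$. By (5.1) and Proposition 3.4(2), each $z_{b'}$ is also incident to each $\sigma^jz_b$ with $j\ne0$. So the vertices $\sigma^jz_b$, for $b\in B$ and $j\in\mathbb Z/p$, are pairwise incident.

Their intersection is a $\sigma$-invariant coset of a $\sigma$-invariant standard parabolic subgroup. By Proposition 4.2(1), it contains $\varphi(a)$ for some $a\in A_S$. In particular $\varphi(a)\in g\widetilde A_{\widetilde S\setminus B}$.

Now $\widetilde S\setminus B=R\sqcup R_0$, where $R_0$ commutes with $R$ and is disjoint from $U$. Hence $F=\operatorname{Sh}(\varphi(a),R,U)$.

Since $h\notin R$, the vertex $\tilde y=\varphi(a)\widetilde A_{\hat h}$ contains $\varphi(a)\widetilde A_R$. So it is incident to every vertex of $X^0$. It is fixed by $\sigma$, so it is incident to every vertex of every $X^j$.

*Step 4: descent.*

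Let $x=a'A_{\hat s}\in X$. The vertices $\tilde y,x^0,\dots,x^{p-1}$ are pairwise incident, and their intersection is $\sigma$-invariant. By Proposition 4.2(1), it contains some $\varphi(c)$.

By Proposition 4.2(2), $a^{-1}c\in A_{\hat h}$ and $a'^{-1}c\in A_{\hat s}$. Thus $x$ is adjacent to $aA_{\hat h}$. This vertex does not depend on $x$, which proves the theorem. ∎

**Proof of Corollary 1.2.** Suppose $x_1,x_2<y_1,y_2$. Let $F=\operatorname{Sh}(g,R,U)$ be the smallest shadow containing $x_1$ and $x_2$, with $(R,U)$ essential. Then $y_1,y_2\in F^\perp$, so their types do not lie in $R$.

Let $\hat s_a$ be the later of the types of $x_1$ and $x_2$. Let $b\ge a$ be the least index with $s_b\notin R$. This index exists and is at most the index of each $y_j$. Moreover $s_b\in\partial R\cup(U\setminus R)$. By Proposition 3.4(2), the vertex $z=gA_{\hat s_b}$ satisfies $x_i\le z\le y_j$. So $V$ is bowtie free.

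Next take three elements with pairwise upper bounds. If one of them has type $\hat s_n$, it is maximal and bounds the other two. Otherwise we may raise each of the pairwise bounds to type $\hat s_n$ and apply Theorem 1.1 with $h=s_n$. So $V$ is upward flag.

For the last assertion we use Haettel's criterion [Ha1, Ha2], in the form used in [Hu3]. It says that the thickening is Helly provided that:

- the complex spanned by $V$ is simply connected;
- each $V_{\ge x}$ is bowtie free and upward flag;
- each $V_{\le x}$ is bowtie free and downward flag.

Simple connectivity is [Hu1, Lemma 6.2]. By [Hu1, Lemma 6.4], $V_{>x}$ is the poset associated with a terminal subpath in a subtree of $\Lambda$. Either this subpath has at most one vertex, in which case there is nothing to check, or the first assertion applies. The posets $V_{<x}$ are handled by reversing the path. ∎

## 6. Admissible cycles

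From now on $S$ is spherical.

Let $r\in W_S$ be a reflection. A word for $g\in A_S$ determines a gallery in $\mathsf C_S$. Let $c_r(g)$ count the letters that cross the wall of $r$, each with the sign of its exponent. The Artin relations preserve this count.

If $r$ does not fix $\pi(x)$, then $c_r$ is constant on the coset $x$, and we denote its value by $c_r(x)$. Consequently
$$c_r(x)=c_r(y)\quad\text{if $x,y$ are incident and $r$ moves both $\pi(x)$ and $\pi(y)$.}\tag{6.1}$$

### 6.1 A fourteen-cycle with no center

Work in type $A_{N-1}$, $B_N$ or $D_N$, with $N\ge15$. Number the generators so that $s_i$ acts as the transposition $(i,i+1)$ for $i<N$.

Vertices of $\mathsf C_S$ are then subsets of $[N]=\{1,\dots,N\}$, or signed subsets in types $B$ and $D$. For $k\le N-2$, the vertex $gA_{\hat s_k}$ maps to $\bar g[k]$. Put
$$k=7,\qquad x=A_{\hat s_k},\qquad y=A_{\hat s_{k+1}}.$$
We construct two 8-cycles through the edge $xy$.

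*The cycle $\omega^-$.* Let $E=s_k\cdots s_2s_1^2s_2\cdots s_k$ and $J=s_{k+1}Es_{k+1}$. The braid $J$ takes strand $k+2$ once around the first $k+1$ strands, so it commutes with $s_1,\dots,s_k$.

Since $E\in A_{\hat s_{k+1}}$ and $s_{k+1}\in A_{\hat s_k}$, we have an edge path
$$P=(y,\ x,\ s_{k+1}y,\ s_{k+1}Ex,\ Jy).$$
Its image in $\mathsf C_S$ is $[k+1],\ [k],\ [k]\cup\{k+2\},\ [k],\ [k+1]$. We have
$$c_{(i,k+2)}(s_{k+1}Ex)=2\quad(i\le k),\qquad c_{(i,k+2)}(Jy)=2\quad(i\le k+1).\tag{6.2}$$
These counts vanish on $x$ and $y$, so $P$ is embedded.

The element $s_{k-1}s_k$ fixes both ends of $P$. It carries the interior vertices to vertices whose images omit $k-1$. Hence $\omega^-=P\cup s_{k-1}s_kP$ is an embedded 8-cycle.

*The cycle $\omega^+$ in type $A$.* Symmetrically, let $E'=s_{k+1}\cdots s_{N-1}^2\cdots s_{k+1}$ and $J'=s_kE's_k$, and consider
$$P'=(x,\ y,\ s_kx,\ s_kE'y,\ J'x).$$
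Its image is $[k],\ [k+1],\ [k-1]\cup\{k+1\},\ [k+1],\ [k]$. We have
$$c_{(k,j)}(s_kE'y)=2\quad(j\ge k+2),\qquad c_{(k,j)}(J'x)=2\quad(j\ge k+1).\tag{6.3}$$

The element $s_{k+2}s_{k+1}$ fixes both ends of $P'$. It carries the interior vertices to vertices whose images contain $k+3$. So $\omega^+=P'\cup s_{k+2}s_{k+1}P'$ is an embedded 8-cycle.

*The cycle $\omega^+$ in types $B$ and $D$.* Take the positive lift of the 8-cycle in $\mathsf C_S$ whose vertices are the unions of $[k-1]$ with
$$\{k\},\ \{k,k+1\},\ \{k+1\},\ \{k+1,-k\},\ \{-k\},\ \{-k,k+3\},\ \{k+3\},\ \{k+3,k\}.$$

In all three types, $\omega^-$ and $\omega^+$ share only $x$ and $y$. Indeed, the only images they have in common are $[k]$ and $[k+1]$. Over these, the count $c_{(1,k+2)}$ equals 2 on $s_{k+1}Ex$ and $Jy$, and equals 0 on the vertices of $\omega^+$.

Removing the edge $xy$ from $\omega^-\cup\omega^+$ leaves an embedded 14-cycle $\omega$. Its vertices alternate between the types $\hat s_7$ and $\hat s_8$.

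**Lemma 6.1.** *No vertex is incident to all vertices of $\omega$.*

*Proof.* Suppose $z$ is such a vertex. Its type is neither $\hat s_k$ nor $\hat s_{k+1}$.

If $\pi(z)$ has fewer than $k$ elements, it is contained in $[k+1]$. Choose $i\in\pi(z)$ and put $r=(i,k+2)$. By (6.1), $c_r(y)=c_r(z)=c_r(Jy)$. This contradicts (6.2).

Otherwise $\pi(z)$ contains the image of every vertex of $\omega$. In types $B$ and $D$ it would then contain both $k$ and $-k$, which is impossible. In type $A$, choose $j\notin\pi(z)$ and put $r=(k,j)$. Then $c_r(x)=c_r(z)=c_r(J'x)$, which contradicts (6.3). ∎

**Proof of Theorem 1.3(1).** A triangulated disk with 14 boundary vertices and $\ell$ interior vertices has $12+2\ell$ triangles. Suppose $\omega$ has a filling with $\ell\le1$.

If an interior edge joins two boundary vertices, it cuts off a polygon with no interior vertex. That polygon contains a triangle with two consecutive boundary edges of the disk. Two distinct vertices of $\omega$ of the same type would then be incident, which is impossible.

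So there is no such edge, and the disk is the cone over its boundary. This contradicts Lemma 6.1. Hence $\omega$ has area at least 16.

Now consider any companion of $\omega$. It has seven sets of size 7, and successive ones differ by at most one element. So they share an element $i$. It also has seven sets of size 8, whose union has at most 14 elements. So some coordinate $j$ is unused.

The root $\varepsilon_i-\varepsilon_j$, where $\varepsilon_{-i}=-\varepsilon_i$, is positive on the entire companion. Thus $\omega$ is admissible. Coning to the vertex $\{i\}$ fills the companion with 14 triangles. ∎

### 6.2 Cycles of unbounded area

Let $S$ be irreducible with $|S|\ge3$. By the classification, we can choose $T=\hat s$ of type $A_l$ with $l\ge2$, or of type $B_3$ when $S$ has type $F_4$. We need two standard tools.

The first is the fractional Dehn twist coefficient $q$ on a braid group with at least three strands [Ma, IK]. Let $z$ be the full twist. Then
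$$|q(ab)-q(a)-q(b)|\le1,\qquad q(z^ma)=m+q(a).$$
Moreover, $q$ vanishes on each proper standard parabolic subgroup, since such a subgroup fixes an essential arc.

In type $B_3$ we pull $q$ back to $A_T$ along the homomorphism to the 4-strand braid group that sends the generators to $\sigma_1^2,\sigma_2,\sigma_3$. We let $z$ be the cube of the product of the generators, which maps to the full twist. The same properties hold.

The second tool is the retraction $\rho:A_S\to A_T$ of [GP, CP]; see also [Hu2, §§2.2–2.3]. It satisfies $\rho(ag)=a\rho(g)$ for $a\in A_T$. It maps each coset $gA_R$ into a coset of $A_{R'}$ for some $R'\subset T$, and $R'\ne T$ unless $W_T\subset\bar gW_R\bar g^{-1}$.

Let $v$ be the vertex $A_T$. Call a vertex *polar* if $W_T$ fixes its image in $\mathsf C_S$, that is, if its image is $\pi(v)$ or the antipode of $\pi(v)$. No two polar vertices are adjacent.

**Lemma 6.2.** *Let $v'\ne v$ be a polar vertex fixed by $A_T$. Let $P$ be an edge path from $v$ to $v'$ with no polar interior vertex. There is a constant $C$ such that the cycle $\omega_m=P\cup z^mP$ has area at least $m/2-C$ for all $m\ge0$. If $P$ is embedded, then so is $\omega_m$ for large $m$.*

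*Proof.* For each non-polar vertex $x$, choose $g\in x$ and put $f(x)=q(\rho(g))$. The function $q\circ\rho$ varies by at most 1 on $x$. Hence $f$ changes by at most 2 along an edge between non-polar vertices, and
$$|f(z^mx)-f(x)-m|\le1.$$
So the values of $f$ on the interiors of $P$ and of $z^mP$ differ by at least $m-C_0$, for a constant $C_0$. This gives the last assertion.

Take a filling $D$ of $\omega_m$, and call a vertex of $D$ polar if its image is. A path of polar vertices of $D$ maps to a single vertex. So no such path joins the two polar boundary vertices, which map to $v\ne v'$.

By the Hex lemma for triangulated disks, a path of non-polar vertices joins the two remaining boundary arcs. It has at least $(m-C_0)/2$ edges, and we may take it to be embedded. A triangulated disk has at most two more vertices than triangles. The bound follows. ∎

**Proof of Theorem 1.4.** Let $\delta$ be the Garside element of $A_S$, and put $v'=\delta^2v$. The element $\delta^2$ is central and pure, so $v'$ is polar and fixed by $A_T$. Since $c_r(\delta^2)=2$ for every $r$, we have $v'\neq v$.

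Join $v$ to $v'$ by an edge path. Links of vertices are connected because $|S|\ge3$, and the link of a polar vertex contains no polar vertex. So we can reroute the path around each polar interior vertex. Lemma 6.2 now gives cycles of a fixed length and unbounded area. ∎

**Proof of Theorem 1.3(2).** Work in type $A_{N-1}$ with $N\ge6$, and take $T=\hat s_1$. Use the path $P'$ of Section 6.1 with $k=1$. It is embedded by (6.3), and its image is
$$\{1\},\ \{1,2\},\ \{2\},\ \{1,2\},\ \{1\}.$$
Its ends are $v$ and $J'v$, and $J'$ commutes with $A_T$. Its interior vertices are not polar. By Lemma 6.2, the cycles $P'\cup z^mP'$ are embedded for large $m$ and have unbounded area.

A companion consists of four singletons and four pairs, and successive pairs intersect. The union $I$ of these sets has at most five elements, so it is a vertex of $\mathsf C_S$. Coning to $I$ gives a filling with 8 triangles.

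The companion lies in the open hemisphere centered at $I$. It also lies in the closed halfspace $\varepsilon_i\ge\varepsilon_j$ for any $i\in I$ and $j\notin I$. ∎

## 7. Ending remarks

Theorem 1.1 fails for label 3. In type $A_2$, the positive lift of the Coxeter hexagon has no quasi-center, because the Artin complex has no embedded 4-cycles.

We expect the theorem to hold for every label at least 4. Section 3 applies to all labels, and an edge labeled $m$ can always be unfolded to a path of type $A_{m-1}$. However, our return to the original group uses a diagram symmetry of prime order, and among finite labels this is available only for 4 and 6.

At a branch vertex with all labels equal to 3 there is no unfolding of this kind. Our method therefore does not decide the corresponding statement for $D_n$-shaped subdiagrams of general Artin groups.

Theorem 1.3 leaves one weak form of the conjecture of [Hu2] undecided: for cycles that are admissible in the strict sense, the area might still be bounded by a function of the length.
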